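\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{hyp}{Hypothesis $\mathrm R(\sigma)$}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[The maximum of Fekete polynomials]{The maximum of Fekete polynomials and
character sums over arbitrary intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the generalized Riemann hypothesis for the $L$-functions of hyperelliptic
curves over $\Q$. We show that the Fekete polynomial $F_p$ then satisfies
\[
\max_{|z|=1}|F_p(z)|\le \big(\sqrt{2/\pi}+o(1)\big)\sqrt{p\log p}
\]
for almost all primes $p$. This halves the exponent of $\log p$ in Montgomery's
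bound of 1980, and is smaller than the maximum of a random polynomial with
coefficients $\pm1$.

Under the same hypothesis, and again for almost all $p$, the Legendre symbol
cancels on every interval of length at least $\exp((\log p)^{1/2+\varepsilon})$,
and every run of consecutive residues or non-residues has length at most
$(\log p)^{3/2+\varepsilon}$. Any fixed zero-free half-plane suffices to lower
Burgess's exponent $1/4$ for almost all $p$.
\end{abstract}

\maketitle

\section{Introduction}

How small can a polynomial with $N$ coefficients $\pm1$ be on the unit circle?
For random signs the maximum is $(1+o(1))\sqrt{N\log N}$, by work of Salem and
Zygmund \cite{SZ} and Hal\'asz \cite{Hal}. For the best choice of signs it has
recently been shown to be $(1+o(1))\sqrt N$, see \cite{OA1}. Much less is known
for the most classical arithmetic choice. Let $\chi_p$ be the Legendre symbol
modulo an odd prime $p$, and let
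\[
F_p(z):=\sum_{n=1}^{p-1}\chi_p(n)z^n
\]
be the Fekete polynomial. Building on Conrey, Granville, Poonen and
Soundararajan \cite{CGPS}, Klurman, Lamzouri and Munsch \cite{KLM} found
asymptotic formulas for the Mahler measure of $F_p$ and for its $L_q$ norms with
$0<q<\infty$. The remaining norm is
\[
M_\infty(F_p):=\max_{|z|=1}|F_p(z)|,
\]
and here even the order of magnitude is open. Montgomery \cite{Mont} proved that
\begin{equation}\label{eq:mont}
\sqrt p\,\log\log p\ll M_\infty(F_p)\ll\sqrt p\,\log p,
\end{equation}
and conjectured that the lower bound is the truth. Tardy \cite{Tar} has extended
\eqref{eq:mont} to shifted and incomplete sums, and Iggidr \cite{Igg} has given
strong evidence for the conjecture by estimating the frequency of large values.

Throughout, $e(t):=e^{2\pi it}$, and $p\sim X$ means that $p$ is a prime with
$X<p\le 2X$. The size of $M_\infty(F_p)$ is governed by the sums
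\[
S_p(x;H):=\sum_{x<n\le x+H}\chi_p(n),
\]
with $H$ small and $x$ \emph{arbitrary}. For $x=0$, the Riemann hypothesis for
Dirichlet $L$-functions gives very strong information, as in the theorems of
Ankeny \cite{Ank} and of Montgomery and Vaughan \cite{MV}. For arbitrary $x$ it
is not known to extend the range $H\ge p^{1/4+\varepsilon}$ of Burgess's bound
\cite{Bur1}, or to improve the order of the upper bound in \eqref{eq:mont}. We
show that, for almost all $p$, these problems are controlled by the zeros of a
different family of $L$-functions.

For a finite set $A\subset\Z$ put $f_A(u):=\prod_{a\in A}(u+a)$. If
$|A|=2g+2\ge4$, let $C_A$ be the smooth projective curve of genus $g$ with
equation $v^2=f_A(u)$. Let $N_A$ be the conductor of its Jacobian, and let
$L(s,C_A)$ be its Hasse--Weil $L$-function \cite{Ser}, normalized so that the
central point is $s=1/2$. For $0\le\sigma<1/2$ we consider the following
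statement.

\begin{hyp}
For every such $A$, the function
\[
\Lambda(s,C_A):=N_A^{s/2}(2\pi)^{-gs}\,\Gamma(s+\tfrac12)^g\,L(s,C_A)
\]
is entire of order one, satisfies $\Lambda(s,C_A)=\pm\Lambda(1-s,C_A)$, and has
no zero with $\Re s>1/2+\sigma$.
\end{hyp}

Thus $\mathrm R(0)$ is the Hasse--Weil conjecture together with the generalized
Riemann hypothesis for these curves (compare \cite[Chapter 5]{IK}). Both are
standard conjectures, and both are open. \emph{All our theorems are conditional
on a hypothesis $\mathrm R(\sigma)$, and none of them settles Montgomery's
conjecture.} We assume nothing about the spacing of the zeros, about ranks, or
about cancellation between different curves.

\subsection{The maximum of Fekete polynomials}
Our main result is the following.

\begin{thm}\label{thm:max}
Assume $\mathrm R(0)$. For all but $O(X/(\log X)^2)$ primes $p\sim X$ we have
\begin{equation}\label{eq:max}
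M_\infty(F_p)\le\sqrt{\tfrac2\pi\,p\log p}+O\big(\sqrt p\,\log\log p\big),
\end{equation}
and also
\begin{equation}\label{eq:partial}
\max_{1\le N\le p}\ \max_{\theta\in\mathbb R}\
\Big|\sum_{n\le N}\chi_p(n)e(n\theta)\Big|\ll\sqrt{p\log p}.
\end{equation}
\end{thm}

\begin{rem}
Since $\sqrt{2/\pi}=0.797\ldots<1$, the bound \eqref{eq:max} says that a typical
Fekete polynomial has a smaller maximum than a typical polynomial of the same
degree with coefficients $\pm1$.
\end{rem}

We also obtain the bound conjectured by Montgomery, with the best possible
constant, on all but a very small part of the circle.

\begin{thm}\label{thm:arcs}
Assume $\mathrm R(0)$ and fix $\varepsilon>0$. For all but
$O_\varepsilon(X/(\log X)^2)$ primes $p\sim X$, the inequality
\[
|F_p(e(\theta))|\le\frac2\pi\sqrt p\,\log\log p+O_\varepsilon(\sqrt p)
\]
holds for all $\theta\in\mathbb R/\Z$ outside at most $p^\varepsilon$ arcs of
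length $1/p$.
\end{thm}

\begin{rem}
By \cite[Theorem 1.1]{Igg}, there are $p^{1-o(1)}$ values of $k$ modulo $p$ with
$|F_p(e((k+\frac12)/p))|\ge(2/\pi-o(1))\sqrt p\log\log p$. Hence the constant
$2/\pi$ cannot be lowered. If Weil's bound is used in place of $\mathrm R(0)$,
our argument leaves $p^{1/2+\varepsilon}$ exceptional arcs.
\end{rem}

\subsection{Character sums over arbitrary intervals}
When the interval is fixed in advance and $p$ varies, very short sums can be
handled: see Konyagin and Shparlinski \cite{KS}, and Munsch, Shparlinski, Sun
and Xiao \cite{MSSX}. In those results the exceptional primes depend on the
interval. Behind Theorem \ref{thm:max} lies an estimate in which one exceptional
set serves for all intervals.

\begin{thm}\label{thm:short}
Assume $\mathrm R(0)$. For all but $O(X/(\log X)^2)$ primes $p\sim X$ we have
\[
S_p(x;H)\ll H\exp\Big(-\frac{(\log H)^2}{6\log p}\Big)
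\]
for all integers $x$ and $1\le H\le p$.
\end{thm}

This saves a power of $p$ when $H\ge p^\varepsilon$, and it is non-trivial as
soon as $\log H/\sqrt{\log p}\to\infty$. Much less than $\mathrm R(0)$ is needed
to pass the exponent $1/4$.

\begin{thm}\label{thm:quasi}
Assume $\mathrm R(\sigma)$ for some $0\le\sigma<1/2$, and fix $\varepsilon>0$.
There is $\delta>0$ such that, for all but $O_\varepsilon(X^{1-\delta})$ primes
$p\sim X$, we have
\[
S_p(x;H)\ll_\varepsilon Hp^{-\delta}
\]
for all integers $x$ and $H\ge p^{\sigma/2+\varepsilon}$.
\end{thm}

Burgess's exponent corresponds to the limiting case $\sigma=1/2$. A zero-free
half-plane has recently been obtained for Dirichlet $L$-functions \cite{OA2},
but that result does not cover the functions $L(s,C_A)$.

\subsection{Consecutive residues and non-residues}
Let $d(p)$ be the largest number of consecutive integers on which $\chi_p$ is
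constant. Weil's bound gives $d(p)\gg\log p$, and Burgess \cite{Bur2} proved
that $d(p)\ll p^{1/4}\log p$. Konyagin and Shparlinski \cite[Problem 1]{KS}
asked for a proof, under the generalized Riemann hypothesis, that the gaps
between non-residues are less than $p^\gamma$ for almost all $p$, with some
$\gamma<1/4$. If that hypothesis is taken to include the curves $C_A$, then one
can come within a factor of about $\sqrt{\log p}$ of the lower bound.

\begin{thm}\label{thm:runs}
Assume $\mathrm R(0)$. Uniformly for integers $1\le H\le X^{1/4}$ we have
\[
\#\{p\sim X:\ d(p)\ge H\}\ll\frac{X}{\log X}\cdot\frac{(\log X)^3}{H^2}.
\]
In particular, if $\psi(p)\to\infty$, then $d(p)\le\psi(p)(\log p)^{3/2}$ for
almost all $p$.
\end{thm}

\section{Plan of the proofs}\label{sec:plan}

From now on $X$ is large and $L:=\log X$. Following Davenport and Erd\H os
\cite{DE} and Burgess \cite{Bur1}, we study the moment
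\[
\mathcal M_p:=\sum_{x\in\F_p}\Big|\frac{S_p(x;H)}{H}\Big|^{2r}.
\]
Expanding it gives a diagonal term of size at most $p(2r/H)^r$, together with an
average of the complete sums
\[
K_p(A):=\sum_{x\in\F_p}\chi_p(f_A(x)),\qquad A\subset\{1,\dots,H\}.
\]
Weil's bound gives $K_p(A)\ll r\sqrt p$. It therefore allows about $\sqrt p$
starting points $x$ with no cancellation at all.

The curves $C_A$ do not depend on $p$, and their conductors are small on a
logarithmic scale, even when $r$ is as large as $\log p$. The explicit formula,
used for curves as in Mestre \cite{Mes}, then shows under $\mathrm R(0)$ that
the mean value of $K_p(A)$ over $p\sim X$ is at most a power of $L$. We take $r$
close to $L/\log H$, so that the diagonal term is bounded. As $\mathcal M_p$ is
non-negative, we conclude that $\mathcal M_p\le L^{O(1)}$ for most $p$.

Now suppose that $|S_p(x;H)|=\lambda H$ for a single $x$. The sum is then almost
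as large at about $\lambda H/r$ neighbouring points, so that
$H\lambda^{2r+1}\le L^{O(1)}$. Roughly speaking,
\[
\lambda\le\exp\big(-(\log H)^2/(2L)\big).
\]
Finally, $|F_p|/\sqrt p$ is at most $2/\pi$ times the integral of these bounds
with respect to $\log H$, up to a small error. The resulting Gaussian integral
produces the constant in Theorem \ref{thm:max}.

This outline also shows where the method stops. If $\log H=o(\sqrt L)$ then
$H^{-1/(2r+1)}\to1$. At these lengths we can show that very few intervals are
biased, which gives Theorem \ref{thm:arcs}, but not that none is. For runs we
have $\lambda=1$, the loss $\lambda^{2r}$ disappears, and we reach powers of
$\log p$.

\section{Preparatory results}

We first bound the conductor.

\begin{lem}\label{lem:cond}
Suppose that $A$ is contained in a set of $B$ consecutive integers, and that
$n=|A|\ge4$ is even. Then
\[
\log N_A\ll n\min(B,\,n^2\log B).
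\]
\end{lem}

\begin{proof}
Let $J$ be the Jacobian of $C_A$, so that $\dim J=g=n/2-1$. An odd prime $\ell$
of bad reduction divides the difference of two distinct elements of $A$. Such
primes are less than $B$, and their product is at most $B^{n^2}$. Hence the sum
of $\log\ell$ over them is $O(\min(B,n^2\log B))$.

Since $f_A$ splits over $\Q$, all points of $J[2]$ are rational. The Galois
group therefore acts on the $2$-adic Tate module of $J$ through a pro-$2$ group.
For odd $\ell$ the wild inertia group is pro-$\ell$, so it acts trivially, and
the exponent of $\ell$ in $N_A$ is at most $2g$.

For any abelian variety of dimension $g$ over $\Q$, the exponent of $2$ in the
conductor is $O(g\log 2g)$, by Brumer and Kramer \cite[Theorem 6.2]{BK}. Since
$n\le B$, the lemma follows.
\end{proof}

Fix a smooth function $\phi\ge0$ supported in $[1/2,3]$, with $\phi\ge1$ on
$[1,2]$, and put
\[
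W(p):=\phi(p/X)\log p.
\]
Then $W(p)\ge L$ for $p\sim X$, and $\sum_pW(p)\ll X$. The next lemma is the
only place where our hypothesis is used.

\begin{lem}\label{lem:explicit}
Assume $\mathrm R(\sigma)$. Suppose that $A$ is contained in a set of $B\le X/4$
consecutive integers, and that $n=|A|\ge2$ is even. Then
\[
\sum_pW(p)K_p(A)\ll X^{1+\sigma}\,n\min(B,\,n^2\log B),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
If $W(p)\ne0$ then $p>B$, so the elements of $A$ are distinct modulo $p$. For
$n=2$ we have $K_p(A)=-1$, and the claim is clear.

Let $n\ge4$. The curve $C_A$ has good reduction at every such $p$, with two
rational points at infinity. Writing $\#C_A(\F_p)=p+1-a_p$, we get
\begin{equation}\label{eq:Kap}
K_p(A)=-1-a_p.
\end{equation}
Write $-(L'/L)(s,C_A)=\sum_m\Lambda_A(m)m^{-s}$. The coefficients are supported
on prime powers and satisfy $|\Lambda_A(p^k)|\le2g\log p$. At good primes
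$\Lambda_A(p)=a_pp^{-1/2}\log p$. Put $w(t):=\sqrt t\,\phi(t)$. The powers $p^k$
with $k\ge2$ contribute $O(g\sqrt X)$ to $\sum_m\Lambda_A(m)w(m/X)$, and so
\begin{equation}\label{eq:powers}
\sum_pW(p)a_p=\sqrt X\sum_m\Lambda_A(m)w(m/X)+O(gX).
\end{equation}

The Mellin transform $\widetilde w$ is entire and decays rapidly in vertical
strips. We apply Mellin inversion and move the contour to $\Re s=-1/4$. On this
line the functional equation gives
\[
(L'/L)(s,C_A)\ll\log N_A+g\log(|s|+3).
\]
No trivial zero is crossed. Therefore
\[
\sum_m\Lambda_A(m)w(m/X)=-\sum_\rho\widetilde w(\rho)X^\rho+O(\log N_A+g),
\]
where $\rho$ runs over the zeros of $\Lambda(s,C_A)$ with multiplicity. The
number of these with $|\Im\rho-t|\le1$ is $O(\log N_A+g\log(|t|+3))$, with an
absolute constant, by \cite[Proposition 5.7]{IK}. Since
$|X^\rho|\le X^{1/2+\sigma}$, the right-hand side is
$O(X^{1/2+\sigma}(\log N_A+g))$. It remains to use \eqref{eq:Kap},
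\eqref{eq:powers} and Lemma \ref{lem:cond}.
\end{proof}

We next pass from polynomials to short sums. For $k\in\Z$ and
$\beta\in\mathbb R$ put
\[
T_p(k,\beta):=\sum_{1\le m<p/2}\frac{\chi_p(k+m)e(\beta m)}{m}.
\]
The following completion formula is classical; compare \cite{Mont} and
\cite{CGPS}.

\begin{lem}\label{lem:complete}
Let $\theta=(t-k)/p$ with $k\in\Z$ and $|t|\le1/2$. Then
\begin{equation}\label{eq:FT}
|F_p(e(\theta))|\le\frac{\sqrt p}{\pi}\big(|T_p(k,0)|+|T_p(-k,0)|\big)+O(\sqrt p).
\end{equation}
Moreover, for $1\le N\le p$,
\begin{equation}\label{eq:PT}
\sum_{n\le N}\chi_p(n)e(n\theta)\ll\sqrt p\,\Big(1+\max_{k',\beta}|T_p(k',\beta)|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ be the Gauss sum of $\chi_p$, so that $|\tau|=\sqrt p$ and
$\tau\chi_p(n)=\sum_{a\in\F_p}\chi_p(a)e(an/p)$ for all $n$. Writing $a=k+m$
gives
\[
\sum_{n\le N}\chi_p(n)e(n\theta)
=\frac1\tau\sum_{|m|<p/2}\chi_p(k+m)\sum_{n\le N}e\Big(\frac{n(m+t)}p\Big).
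\]
For $m=0$ the inner sum is $O(p)$. Otherwise put $y=(m+t)/p$, so that
$0<|y|\le1/2$. The inner sum is then
\[
\frac{e(Ny)-1}{1-e(-y)}=\frac{p\,(e(Ny)-1)}{2\pi im}+O\Big(1+\frac p{m^2}\Big).
\]
Hence
\[
\sum_{n\le N}\chi_p(n)e(n\theta)=\frac{p}{2\pi i\tau}
\sum_{1\le|m|<p/2}\chi_p(k+m)\,\frac{e(N(m+t)/p)-1}{m}+O(\sqrt p).
\]
Separating the two signs of $m$ gives \eqref{eq:PT}. For $N=p$ the numerator is
$e(t)-1$, which is independent of $m$ and has modulus at most $2$. This gives
\eqref{eq:FT}.
\end{proof}

Let $\HH$ be the set of powers of $2$ in $[L^{30},X/4]$, and put
\[
\lambda_p(H,\beta):=\max_{x\in\Z}\frac1H\Big|\sum_{m=1}^H\chi_p(x+m)e(\beta m)\Big|.
\]

\begin{lem}\label{lem:blocks}
For $p\sim X$ and all $k$ and $\beta$ we have
\[
|T_p(k,\beta)|\le(\log2)\sum_{H\in\HH}\lambda_p(H,\beta)+O(\log L).
\]
\end{lem}

\begin{proof}
Let $D$ be the power of $2$ in $[L,2L)$. Consider the blocks $(M,2M]$, where
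$M=DH\le X/4$ and $H\in\HH$. The integers $m<p/2$ outside these blocks satisfy
$m\le4L^{31}$ or $m>X/4$, so they contribute $O(\log L)$ to $T_p(k,\beta)$.

Cut the block $(M,2M]$ into $D$ intervals of length $H$, and on each of them
replace $1/m$ by its mean value. This changes each term by at most $H/M^2$, and
the sum over the block by at most $1/D$. The block therefore contributes at most
\[
\lambda_p(H,\beta)\sum_{M<m\le2M}\frac1m+\frac1D\le(\log2)\lambda_p(H,\beta)+\frac1D.
\]
There are $O(L)$ blocks, and the lemma follows.
\end{proof}

\section{Moments on average over primes}

The following estimate is uniform in the order of the moment.

\begin{pro}\label{pro:moment}
Assume $\mathrm R(\sigma)$. Let $I$ be a set of $B\le X/4$ consecutive integers,
and let $(c_m)_{m\in I}$ be complex numbers with $|c_m|\le1/B$. Then for every
integer $r\ge1$,
\[
\sum_{p\sim X}\ \sum_{x\in\F_p}\Big|\sum_{m\in I}c_m\chi_p(x+m)\Big|^{2r}
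\ll\frac{X^2}{L}\Big(\frac{2r}B\Big)^r+r^3X^{1+\sigma},
\]
with an absolute implied constant.
\end{pro}

\begin{proof}
Denote the left-hand side by $\Sigma$. For
$\mathbf m=(m_1,\dots,m_{2r})\in I^{2r}$ put
\[
c(\mathbf m):=c_{m_1}\cdots c_{m_r}\,\overline{c_{m_{r+1}}\cdots c_{m_{2r}}},
\]
so that $|c(\mathbf m)|\le B^{-2r}$. By positivity,
\[
L\,\Sigma\le\sum_{\mathbf m\in I^{2r}}c(\mathbf m)\sum_pW(p)
\sum_{x\in\F_p}\prod_{i=1}^{2r}\chi_p(x+m_i).
\]
Let $A(\mathbf m)$ be the set of values that occur an odd number of times in
$\mathbf m$. Its size is even and at most $2r$. The product above equals
$\chi_p(f_{A(\mathbf m)}(x))$, unless $-x$ is congruent to one of the at most
$r$ entries of even multiplicity. Hence the sum over $x$ is
$K_p(A(\mathbf m))+O(r)$. These errors contribute $O(rX)$ in total.

If $A(\mathbf m)$ is empty, then $K_p(A(\mathbf m))=p$ and the entries of
$\mathbf m$ can be matched in equal pairs. There are at most
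$(2r-1)!!\,B^r\le(2rB)^r$ such tuples, and they contribute $O(X^2(2r/B)^r)$.

For every other tuple, Lemma \ref{lem:explicit} gives
\[
\sum_pW(p)K_p(A(\mathbf m))\ll r^3X^{1+\sigma}L.
\]
Since $\sum_{\mathbf m}|c(\mathbf m)|\le1$, the proposition follows on dividing
by $L$.
\end{proof}

For $B\ge16L$ we define
\begin{equation}\label{eq:r}
r(B):=\Big\lceil\frac{L}{\log(B/(2L))}\Big\rceil.
\end{equation}
Then $r(B)\le L$, and so $(2r(B)/B)^{r(B)}\le(2L/B)^{r(B)}\le1/X$. This gives
the form of Proposition \ref{pro:moment} that we shall use most often.

\begin{cor}\label{cor:moment}
Assume $\mathrm R(0)$. Let $I$ and $c_m$ be as in Proposition \ref{pro:moment},
with $16L\le B\le X/4$. Then
\[
\sum_{p\sim X}\ \sum_{x\in\F_p}\Big|\sum_{m\in I}c_m\chi_p(x+m)\Big|^{2r(B)}\ll XL^3.
\]
\end{cor}

\section{Sums over arbitrary intervals: proofs of Theorems \ref{thm:short} and
\ref{thm:quasi}}

We begin with the bound that determines the constant in Theorem \ref{thm:max}.

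\begin{pro}\label{pro:plain}
Assume $\mathrm R(0)$. For all but $O(X/L^2)$ primes $p\sim X$, and all
$H\in\HH$, we have
\[
\lambda_p(H,0)\le\exp\Big(-\frac{u^2}{2L+3u}\Big),\qquad\text{where }u:=\log(H/L^8).
\]
\end{pro}

\begin{proof}
Let $H\in\HH$ and $r=r(H)$. By Corollary \ref{cor:moment} and Markov's
inequality, the bound
\begin{equation}\label{eq:good}
\sum_{x\in\F_p}\Big|\frac{S_p(x;H)}H\Big|^{2r}\le L^6
\end{equation}
fails for $O(X/L^3)$ primes $p\sim X$. As $|\HH|\ll L$, we may discard
$O(X/L^2)$ primes and assume \eqref{eq:good} for every $H\in\HH$.

Put $\lambda=\lambda_p(H,0)$, and choose $x$ with $|S_p(x;H)|=\lambda H$. Since
$|S_p(x+h;H)-S_p(x;H)|\le2|h|$, we have
\[
|S_p(x+h;H)|\ge\Big(1-\frac1{4r}\Big)\lambda H\qquad\text{for }|h|\le\frac{\lambda H}{8r}.
\]
There are at least $\lambda H/(8r)$ such integers $h$, and they are distinct
modulo $p$. Also $(1-1/(4r))^{2r}\ge1/2$. Hence \eqref{eq:good} gives
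\[
\lambda^{2r+1}\le\frac{16rL^6}H\le\frac{L^8}H=e^{-u}.
\]
Finally $0<u\le\log(H/(2L))$, so that $2r+1\le2L/u+3$ by \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $p$ satisfy the conclusion of Proposition \ref{pro:plain}. For $H\in\HH$ we
have $u=\log H-8\log L\le L$, whence
\[
\frac{u^2}{2L+3u}\ge\frac{(\log H-8\log L)^2}{5L}\ge\frac{(\log H)^2}{6L}-O(1).
\]
As $L\le\log p$, the theorem holds for $H\in\HH$. It is trivial for $H<L^{30}$,
so it holds for every power of $2$ up to $X/4$.

An interval of length $H\le p$ is a disjoint union of intervals whose lengths
are such powers of $2$, with each length used $O(1)$ times. The function
$t-t^2/(6\log p)$ has derivative at least $2/3$ on $[0,\log p]$. The bounds for
the pieces are therefore dominated by a geometric series, and their sum is
$O(H\exp(-(\log H)^2/(6\log p)))$.
\end{proof}

For \eqref{eq:partial} we need to allow a linear phase, which may depend on $p$.

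\begin{pro}\label{pro:twist}
Assume $\mathrm R(0)$. There is an absolute constant $c>0$ such that, for all
but $O(X/L^2)$ primes $p\sim X$, all $H\in\HH$ and all real $\beta$,
\[
\lambda_p(H,\beta)\ll\exp\big(-c(\log H)^2/L\big).
\]
\end{pro}

\begin{proof}
Let $H\in\HH$, $B=\lfloor H^{1/3}\rfloor$ and $r=r(B)$. Since $H\ge L^{30}$, we
have $r\ll L/\log H$. Put
\[
U_\beta(y):=\frac1B\sum_{b=1}^B\chi_p(y+b)e(\beta b).
\]
Apply Corollary \ref{cor:moment} to each of the $B^2$ values $\beta=j/B^2$ with
$0\le j<B^2$. After discarding $O(X/L^2)$ primes, we have for every $H\in\HH$
\begin{equation}\label{eq:good2}
\sum_{0\le j<B^2}\ \sum_{y\in\F_p}|U_{j/B^2}(y)|^{2r}\le B^2L^6.
\end{equation}
Given $\beta$, choose $j$ so that $j/B^2$ is within $B^{-2}$ of $\beta$ modulo
$1$. Then $U_\beta(y)=U_{j/B^2}(y)+O(1/B)$ for all $y$. Shifting $m$ by $b$ and
averaging over $b\le B$, we obtain
\[
\frac1H\sum_{m=1}^H\chi_p(x+m)e(\beta m)
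=\frac1H\sum_{m=1}^He(\beta m)U_\beta(x+m)+O\Big(\frac BH\Big).
\]
The numbers $x+m$ are distinct modulo $p$. H\"older's inequality and
\eqref{eq:good2} now give
\[
\lambda_p(H,\beta)\le\Big(\frac{B^2L^6}H\Big)^{1/(2r)}+O\Big(\frac1B\Big)
\le H^{-1/(15r)}+O(H^{-1/3}),
\]
and the proposition follows.
\end{proof}

Theorem \ref{thm:quasi} is obtained by inserting Proposition \ref{pro:moment}
into Burgess's argument.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
We may assume that $\varepsilon<1/10$, and we let implied constants depend on
$\varepsilon$. It suffices to treat the length
$H=\lfloor X^{(\sigma+\varepsilon)/2}\rfloor$. Indeed, an interval of length
$H'\ge p^{\sigma/2+\varepsilon}$ can be cut into intervals of length $H$ and a
remainder of length at most $H'X^{-\varepsilon/2}$. Put
\[
B=\lfloor X^{\varepsilon/8}\rfloor,\qquad R=\lfloor HX^{-\varepsilon/4}\rfloor,
\qquad r=\lceil16/\varepsilon\rceil,
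\]
and $U(y):=S_p(y;B)/B$. Proposition \ref{pro:moment} gives
$\sum_{p\sim X}\sum_y|U(y)|^{2r}\ll X^{1+\sigma}$. Hence, for all but
$O(X^{1-\varepsilon/4})$ primes $p\sim X$,
\begin{equation}\label{eq:good3}
\sum_{y\in\F_p}|U(y)|^{2r}\le X^{\sigma+\varepsilon/4}.
\end{equation}

Fix such a prime and an integer $x$. Let $\nu(y)$ be the number of pairs $(a,m)$
with $1\le a\le R$, $1\le m\le H$ and $x+m\equiv ay\pmod p$. We shift the
interval by $ab$, average over $a\le R$ and $b\le B$, and use the
multiplicativity of $\chi_p$. This gives
\[
|S_p(x;H)|\le\frac1R\sum_{y\in\F_p}\nu(y)|U(y)|+2RB.
\]
Clearly $\sum_y\nu(y)=RH$. Since $RH<p$, Burgess's counting lemma
\cite[Lemma 12.7]{IK} gives $\sum_y\nu(y)^2\ll RHL$. By H\"older's inequality
and \eqref{eq:good3},
\[
\sum_y\nu(y)|U(y)|\ll(RH)^{1-1/r}(RHL)^{1/(2r)}X^{(\sigma+\varepsilon/4)/(2r)}.
\]
As $RH\asymp X^{\sigma+3\varepsilon/4}$, the right-hand side is
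$O(RHX^{-\varepsilon/(8r)})$. Moreover $RB\le HX^{-\varepsilon/8}$. The theorem
follows with $\delta=\varepsilon/(8r)$.
\end{proof}

\section{The maximum of Fekete polynomials: proofs of Theorems \ref{thm:max} and
\ref{thm:arcs}}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $p\sim X$ satisfy the conclusions of Propositions \ref{pro:plain} and
\ref{pro:twist}. The function $\exp(-u^2/(2L+3u))$ decreases for $u\ge0$. As $H$
runs over $\HH$, the numbers $u=\log(H/L^8)$ lie in $(0,L]$ and are spaced by
$\log2$. Therefore
\[
(\log2)\sum_{H\in\HH}\lambda_p(H,0)\le\log2+\int_0^L\exp\Big(-\frac{u^2}{2L+3u}\Big)du.
\]
For $0\le u\le L$, the mean value theorem gives
\[
0\le\exp\Big(-\frac{u^2}{2L+3u}\Big)-\exp\Big(-\frac{u^2}{2L}\Big)
\le\frac{3u^3}{4L^2}\exp\Big(-\frac{u^2}{5L}\Big),
\]
and the integral of the right-hand side over $u\ge0$ is $O(1)$. Since
$\int_0^\infty e^{-u^2/(2L)}du=\sqrt{\pi L/2}$, Lemma \ref{lem:blocks} yields
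\[
\max_k|T_p(k,0)|\le\sqrt{\pi L/2}+O(\log L).
\]
Inserting this in \eqref{eq:FT}, and using $L\le\log p$, we obtain
\eqref{eq:max}.

In the same way, Lemma \ref{lem:blocks} and Proposition \ref{pro:twist} give
\[
\max_{k,\beta}|T_p(k,\beta)|\ll\log L+\sum_{j\ge1}\exp\Big(-\frac{c(j\log2)^2}L\Big)\ll\sqrt L.
\]
Now \eqref{eq:partial} follows from \eqref{eq:PT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Choose $K=K(\varepsilon)\ge16$ so large that
\begin{equation}\label{eq:K}
\frac{4\log(j+1)}{\log(2^{j-1}K)}\le\frac\varepsilon2\qquad\text{for all }j\ge0.
\end{equation}
We may assume that $X$ is large in terms of $\varepsilon$. Let $M_0$ be the
power of $2$ in $[KL,2KL)$. For each $j\ge0$ with $M_j:=2^jM_0\le X/4$ put
\[
V_j(k):=\sum_{M_j<m\le2M_j}\frac{\chi_p(k+m)}m,\qquad r_j:=r(M_j).
\]
All these indices satisfy $j+1\le2L$. Corollary \ref{cor:moment} applies to
$V_j$ with $B=M_j$. After discarding $O(X/L^2)$ primes we may thus assume that
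\[
\sum_{k\in\F_p}|V_j(k)|^{2r_j}\le L^6\qquad\text{for every }j.
\]
By \eqref{eq:r} we have $r_j\le L/\log(2^{j-1}K)+1$. Using \eqref{eq:K}, we find
that the number of $k\in\F_p$ with $|V_j(k)|>(j+1)^{-2}$ is at most
\[
L^6(j+1)^{4r_j}\le L^6(2L)^4X^{\varepsilon/2}.
\]
Consequently, for all but at most $p^\varepsilon$ values of $k$, we have
$|V_j(\pm k)|\le(j+1)^{-2}$ for both signs and every $j$. The blocks
$(M_j,2M_j]$ cover $(M_0,X/4]$, so for these $k$
\[
|T_p(\pm k,0)|\le\sum_{m\le M_0}\frac1m+\sum_{j\ge0}\frac1{(j+1)^2}+O(1)
=\log\log p+O_\varepsilon(1).
\]
Each $k$ corresponds to the arc $|\theta+k/p|\le1/(2p)$, and the theorem follows
from \eqref{eq:FT}.
\end{proof}

\section{Consecutive residues: proof of Theorem \ref{thm:runs}}

One long run produces many short ones by translation and dilation. To count them
without losing a logarithm, we use the following variant of Burgess's lemma.

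\begin{lem}\label{lem:distinct}
Let $1\le R\le M$ be integers with $4R^2M<p$, where $M$ is larger than a
suitable absolute constant, and let $x\in\Z$. Then the elements
\[
(x+m)/a\in\F_p,\qquad1\le a\le R,\quad0\le m<M,
\]
take at least $RM/2$ distinct values.
\end{lem}

\begin{proof}
We may assume that two distinct pairs $(a,m)$ and $(a',m')$ give the same
element. Then $a\ne a'$ and $(a'-a)x\equiv am'-a'm\pmod p$. Hence
$x\equiv u/v\pmod p$ for coprime integers $u$ and $v$ with $|u|\le RM$ and
$0<v<R$.

Our elements are now $(u+vm)/(va)$. Two of them agree exactly when
\[
(u+vm)a'\equiv(u+vm')a\pmod p.
\]
Both sides are at most $2R^2M<p/2$ in absolute value, so the congruence is an
equality. It follows that the pairs with $\gcd(u+vm,a)=1$ give distinct
elements.

Since $u$ and $v$ are coprime, a prime $\ell$ divides $u+vm$ for at most one
class of $m$ modulo $\ell$. The number of pairs with $\gcd(u+vm,a)>1$ is
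therefore at most
\[
\sum_{\substack{\ell\le R\\ \ell\text{ prime}}}\frac R\ell\Big(\frac M\ell+1\Big)
\le RM\Big(\sum_{\ell\text{ prime}}\frac1{\ell^2}+\frac{\log M}M\Big).
\]
The last sum over primes is less than $0.46$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runs}]
Let $B=\lceil L/\log2\rceil$, and let $Z_p$ be the number of $y\in\F_p$ with
\[
\chi_p(y+1)=\dots=\chi_p(y+B)\ne0.
\]
Then
\begin{align*}
Z_p&\le2^{-B}\sum_{y\in\F_p}\Big(\prod_{b=1}^B(1+\chi_p(y+b))+\prod_{b=1}^B(1-\chi_p(y+b))\Big)\\
&=2^{1-B}\sum_{\substack{A\subset\{1,\dots,B\}\\ |A|\text{ even}}}K_p(A).
\end{align*}
Multiply by $W(p)$ and sum over $p$. The empty set contributes
$O(X^22^{-B})=O(X)$. By Lemma \ref{lem:explicit}, the other sets together
contribute $O(XB^2)$. Hence
\begin{equation}\label{eq:Z}
\sum_{p\sim X}Z_p\ll XL.
\end{equation}

The bound in the theorem is trivial for $H<2B$, so suppose that
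$2B\le H\le X^{1/4}$. Let $p\sim X$ be such that $\chi_p$ is constant on
$x+1,\dots,x+H$; this constant is non-zero. Put $R=\lfloor H/(2B)\rfloor$ and
$M=\lfloor H/2\rfloor$. If $1\le a\le R$, $0\le m<M$ and $y=(x+m)/a\in\F_p$,
then
\[
\chi_p(y+b)=\chi_p(a)\chi_p(x+m+ab),\qquad1\le b\le B.
\]
Since $1\le m+ab\le H$, the right-hand side is non-zero and independent of $b$.
Thus $y$ is counted by $Z_p$. We have $4R^2M\le H^3<p$, so Lemma
\ref{lem:distinct} gives
\[
Z_p\ge RM/2\gg H^2/L.
\]
By \eqref{eq:Z}, the number of such primes is $O(XL^2/H^2)$, as required.
\end{proof}

\end{document}
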